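\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title{\bf The Doyen--Wilson theorem for all cycle lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\sloppy

\begin{abstract}
We prove that, for every $m\geq 3$, the complete graph of order $v$ with a hole of size $u$ has an $m$-cycle decomposition whenever the standard necessary conditions hold. Results for general $m$ due to Horsley and Hoyte (for odd $m$) and to Horsley (for even $m$) require both $u$ and $v-u$ to be at least about $m$. We remove both restrictions. In particular we determine, with no possible exceptions, when an $m$-cycle system of order $u$ can be embedded in one of order $v$.
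\end{abstract}

\section{Introduction}

A partition of the edges of a graph into cycles of length $m$ is an \emph{$m$-cycle decomposition}, and such a decomposition of $K_v$ is an \emph{$m$-cycle system of order $v$}. Alspach and Gavlas \cite{AG} and \v{S}ajna \cite{Sa} showed that a system of order $v>1$ exists precisely when $v$ is odd, $v\geq m$ and $m$ divides $\binom v2$. One system is \emph{embedded} in another if all of its cycles belong to the other. Doyen and Wilson \cite{DW} found the orders for which embeddings exist when $m=3$, and the question for general $m$ is named after them.

Write $K_v-K_u$ for the graph left when the edges joining $u$ chosen vertices of $K_v$ are deleted. These $u$ vertices form the \emph{hole}. A given $m$-cycle system of order $u$ embeds in one of order $v$ exactly when $K_v-K_u$ has an $m$-cycle decomposition. The following conditions are well known.

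\begin{lemma}[see \cite{BRS}]\label{Nec}
Let $m\geq 3$ and $v>u\geq 1$. If $K_v-K_u$ has an $m$-cycle decomposition, then
\begin{itemize}
\item[\rm(N1)] $u$ and $v$ are odd;
\item[\rm(N2)] $m$ divides $\binom v2-\binom u2$;
\item[\rm(N3)] $v\geq \frac{u(m+1)}{m-1}+1$ if $m$ is odd; and
\item[\rm(N4)] $(v-m)(v-1)\geq u(u-1)$.
\end{itemize}
\end{lemma}

Let $\tau=\frac1m(\binom v2-\binom u2)$ be the number of cycles. Condition (N3) says that $\tau\leq\binom{v-u}{2}$, which holds because an odd cycle has an edge disjoint from the hole. Condition (N4) says that $\tau\geq\frac{v-1}2$, which holds because a vertex outside the hole lies on $\frac{v-1}{2}$ cycles. As in \cite{HH}, we call $(u,v)$ \emph{$m$-admissible} when (N1)--(N4) hold.

The next theorem collects the main results on sufficiency. In part (i), the cases $m=3$ and $m=5$ are from \cite{MR} and \cite{BHR}, the case $m=7$ and the even cases are from \cite{BRS}, and the rest are from \cite{HH}, where some small decompositions were found by computer. Part (ii) is the main theorem of Horsley and Hoyte \cite{HH}, and part (iii) is due to Horsley \cite{Ho}.

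\begin{theorem}\label{Known}
Let $(u,v)$ be $m$-admissible. Then $K_v-K_u$ has an $m$-cycle decomposition if
\begin{itemize}
\item[\rm(i)] $m\leq 15$; or
\item[\rm(ii)] $m$ is odd, $u\geq m-2$ and $v-u\geq m+1$; or
\item[\rm(iii)] $m$ is even, $u\geq m+1$ and $v-u\geq m$.
\end{itemize}
\end{theorem}

Horsley and Hoyte later treated cycles of mixed lengths \cite{HH2}, again with every length at most $\min(u,v-u)$; see also Hoyte's thesis \cite{Hy}. The embedding problem is settled in \cite{HH} when $m$ is an odd prime power, and for odd $m$ when $u>\frac{(m-1)(m-2)}2$. For general $m$, these results leave open the case of long cycles, where $v-u<m$, and the case of small holes, where $u$ is less than about $m$. We settle both.

\begin{theorem}\label{Main}
Let $m\geq 3$ and $v>u\geq 1$ be integers. The graph $K_v-K_u$ has an $m$-cycle decomposition if and only if $(u,v)$ is $m$-admissible.
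\end{theorem}

\begin{corollary}\label{Embed}
Let $m\geq 3$. An $m$-cycle system of order $u$ can be embedded in an $m$-cycle system of order $v>u$ if and only if $v$ is odd, $m$ divides $\binom v2$, $(v-m)(v-1)\geq u(u-1)$ and, when $m$ is odd, $v\geq\frac{u(m+1)}{m-1}+1$.
\end{corollary}

The quadratic condition cannot be omitted from the corollary. It is the only one that fails for $(m,u,v)=(15,15,21)$.

The proofs in \cite{Ho,HH,HH2} merge short cycles, and this needs room for two $m$-cycles that are almost disjoint. We instead build each cycle from a forest, using a set of hole vertices that is temporarily contracted to a single vertex. This combines the switching method of Bryant, Horsley and Maenhaut \cite{BHM}, applied to graphs with holes in \cite{Ho,HH}, with the detachment method of Hilton \cite{Hi} and Nash-Williams \cite{NW}. Detachment has also been applied to non-Hamiltonian cycles by Bahmanian and \v{S}ajna \cite{BS}.

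Section \ref{Prelim} fixes notation and lists the results we quote. Section \ref{Forests} proves our main tool, Lemma \ref{Complete}. Section \ref{Small} deals with small holes. Sections \ref{LongA} and \ref{LongB} give two constructions for long cycles, and Section \ref{Final} shows that together these cover every remaining case.

\section{Notation and preliminary results}\label{Prelim}

Throughout, $U$ is the hole, $W$ is the set of remaining vertices, and $|W|=v-u=w=2n$. Thus
\begin{equation}\label{count}
\tau m=2un+n(w-1).
\end{equation}
Following \cite{HH}, an edge with both ends in $W$ is \emph{pure}. A \emph{link} is a path of length $2$ whose middle vertex is in $U$. The \emph{ends} of a link are its two vertices in $W$. For $U_0\subseteq U$, we write $G(U_0)$ for the subgraph of $K_v-K_u$ induced by $U_0\cup W$.

A multigraph is \emph{even} if all its degrees are even, a loop contributing $2$. We ignore isolated vertices when calling a subgraph connected. A \emph{packing} is a set of edge-disjoint subgraphs, and its \emph{leave} consists of the unused edges.

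\begin{theorem}[\cite{BHP}]\label{BHP}
Let $G$ be $K_N$ if $N$ is odd, and $K_N$ minus a $1$-factor if $N$ is even. Given any list of integers between $3$ and $N$ with sum $|E(G)|$, there is a decomposition of $G$ into cycles of these lengths.
\end{theorem}

\begin{theorem}[\cite{So}]\label{Sott}
If $k\geq2$, and $a,a'\geq k$ are even integers such that $2k$ divides $aa'$, then $K_{a,a'}$ has a $2k$-cycle decomposition.
\end{theorem}

\begin{theorem}[\cite{BFM}]\label{BFM}
Every connected $4$-regular Cayley graph on a finite abelian group has a decomposition into two Hamilton cycles.
\end{theorem}

\begin{lemma}[\cite{Mc}]\label{Equit}
A multigraph with chromatic index at most $k$ has a decomposition into $k$ matchings whose sizes differ by at most $1$.
\end{lemma}

By the theorems of K\"onig and Vizing, Lemma \ref{Equit} applies to bipartite multigraphs of maximum degree at most $k$ and to simple graphs of maximum degree less than $k$. We also use the fact that a real flow in a network can be made integral by rounding its value on each arc up or down. The next lemma is a standard detachment argument in the style of \cite{Hi}.

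\begin{lemma}\label{Detach}
Let $\infty$ be a vertex of a multigraph that is joined to each vertex of $W$ by exactly $k\geq1$ edges and lies on no other edges. Suppose that $n$ edge-disjoint connected even subgraphs each have degree $2k$ at $\infty$. Then $\infty$ can be split into $k$ vertices, each joined once to every vertex of $W$, so that each subgraph stays connected and has degree $2$ at each new vertex.
\end{lemma}

\begin{proof}
We may assume $k\geq2$. Cut an Euler tour of each subgraph into $k$ closed trails at $\infty$. Consider the network in which flow passes from a source to the subgraphs, from each subgraph to its trails, from each trail to $W$ along its two edges at $\infty$, and from $W$ to a sink. Sending $1/k$ along every edge at $\infty$ puts $2$ through each subgraph, $2/k\leq1$ through each trail and $1$ through each vertex of $W$.

Rounding selects one edge at each vertex of $W$, and two edges in each subgraph that lie in different trails. Transfer the selected edges from $\infty$ to a new vertex. In each subgraph this joins two trails into one closed trail through $\infty$, so the subgraph stays connected. Now use induction on $k$.
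\end{proof}

\section{Completing forests to cycles}\label{Forests}

The goal of this section is Lemma \ref{Complete}, which turns a decomposition into cycles and forests into a cycle decomposition. We also prove Lemma \ref{Open}, which supplies forests for Section \ref{Small}.

Fix some pairwise disjoint nonempty subsets of $U$, called \emph{hubs}, and let $U_0$ be the set of vertices of $U$ in no hub.

\begin{definition}
A \emph{frame} is a decomposition of $G(U_0)$ into cycles and (possibly edgeless) forests, with each forest assigned to a hub, such that
\begin{itemize}
\item[(F1)] each vertex of $U_0$ has degree $0$ or $2$ in each forest; and
\item[(F2)] for each hub $B$ and each $x\in W$, the sum of the degrees of $x$ in the forests of $B$ has the same parity as $|B|$.
\end{itemize}
\end{definition}

Form a multigraph $\Gamma$ from $G(U_0)$ by adding, for each hub $B$, a vertex $\infty_B$ joined to every vertex of $W$ by $N_B$ edges, where $N_B\equiv|B|\pmod 2$. A \emph{cone} at $B$ is an even subgraph of $\Gamma$ consisting of a forest in $G(U_0)$ and some edges at $\infty_B$. A pair of parallel edges at $\infty_B$ is a cone, which we call a \emph{digon}.

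Suppose we have a frame and the $N_B$ are large enough. Make each forest into a cone by joining its vertices of odd degree to $\infty_B$, where $B$ is its hub. By (F2), the unused edges of $\Gamma$ split into digons.

Let $\alpha,\beta\in W$ be distinct. To \emph{move} an edge that meets exactly one of $\alpha,\beta$ is to replace that end by the other of these two vertices. The following lemma extends the switching lemma of \cite{BHM} to cones.

\begin{lemma}\label{Switch}
Let $\mathcal P$ be a packing of $\Gamma$ with cones and with cycles of $G(U_0)$, and let $L$ be its leave. The edges of $L$ that meet exactly one of $\alpha,\beta$ can be partitioned into pairs with the following property. For each pair, moving its two edges and some edges of members of $\mathcal P$ produces another packing of $\Gamma$ in which cycles remain cycles, cones remain cones, and $|\deg(\alpha)-\deg(\beta)|$ has not increased in any member.
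\end{lemma}

\begin{proof}
Let $E$ be the set of edges of $\Gamma$ meeting exactly one of $\alpha,\beta$. Every other vertex $z$ sends equally many edges to $\alpha$ and $\beta$, so there is a pairing $M_1$ of $E$ in which each edge $z\alpha$ is paired with an edge $z\beta$.

We define a second pairing $M_2$ inside each member $P$ of $\mathcal P$. If $P$ is a cycle, pair the first and last edges of each $\alpha$--$\beta$ path of length at least $2$ in $P$. If $P$ is a cone, do the same for the $\alpha$--$\beta$ path of its forest, if there is one of length at least $2$. Then pair the remaining edges of $P$ in $E$, making as many pairs as possible that have one edge at $\alpha$ and one at $\beta$. All edges of $P$ in $E$ get paired, because $P$ is even.

Suppose the edges in any set of $M_2$-pairs are moved. Degrees stay even. The pairs with both edges at the same vertex all lie at whichever of $\alpha,\beta$ has the larger degree in $P$, and they account exactly for the difference of degrees. So the absolute value of this difference does not increase. A cycle clearly remains a cycle. Now let $T$ be the forest of a cone. Each component of $T-\{\alpha,\beta\}$ sends at most one edge to $\{\alpha,\beta\}$, except that, if $\alpha\beta\notin E(T)$, one component may send one edge to each. Those two edges are paired, so this description remains true after moving. Hence $T$ remains a forest.

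Finally, $M_1\cup M_2$ partitions $E$ into alternating paths and cycles, and the end elements of the paths are the edges of $L$ in $E$. Pair the two end elements of each path. Moving all the edges in one path leaves $\Gamma$ unchanged, since the path is a union of $M_1$-pairs.
\end{proof}

Moving edges does not change the size of a member or its degrees at vertices outside $W$.

\begin{lemma}\label{Complete}
Suppose there is a frame with exactly $n$ forests for each hub. Suppose that each forest $F$, with hub $B$ say, has at most $2|B|$ vertices of odd degree and consists of $p$ pure edges and $e$ links where $p+e+|B|\leq w$. Then $K_v-K_u$ has a cycle decomposition containing one cycle of the same length for each cycle of the frame, and one cycle of length $|E(F)|+2|B|$ for each forest $F$.
\end{lemma}

\begin{proof}
Take each $N_B\geq|B|$ large, and make the forests into cones. Add digons to the cones at $B$ until each has degree $2|B|$ at $\infty_B$. Call these cones \emph{main}, and call the remaining digons \emph{spare}. The degrees of a main cone on $W$ have sum $2(p+e+|B|)\leq 2w$.

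Suppose a main cone $P$ has degree at least $4$ at $\alpha\in W$. Then it has degree $0$ at some $\beta\in W$. Apply Lemma \ref{Switch} with $P$ as the leave. Two edges of $P$ move from $\alpha$ to $\beta$, and $P$ remains a cone because splitting a vertex of a forest creates no cycle. The sum of the squares of the degrees decreases in $P$ and does not increase in any other member. By repeating this we may assume that every member has degree $0$ or $2$ at every vertex of $W$. Further applications of Lemma \ref{Switch} preserve this property of the members.

Now treat the hubs one at a time. If $\alpha$ has at least two more spare digons at $\infty_B$ than $\beta$ has, apply Lemma \ref{Switch} with the spare digons at $\infty_B$ as the leave. Some pair has both its edges at $\alpha$, so one spare digon can be transferred from $\alpha$ to $\beta$. Eventually every vertex of $W$ has the average number $\frac12(N_B-|B|)$ of them. Delete these digons from $\Gamma$ and go on to the next hub.

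At the end $N_B=|B|$ for every hub. The forest of each main cone is now a union of paths whose ends are joined to $\infty_B$, so the cone is connected. Apply Lemma \ref{Detach} to each $\infty_B$. This turns $\Gamma$ into $K_v-K_u$ and each main cone into a connected $2$-regular graph.
\end{proof}

\begin{lemma}\label{Open}
Suppose $|U_0|=1$. Let $B$ be a hub, and let $Z_1,Z_2$ be two cycles of a frame, each of length less than $w$. Then there is a frame in which $Z_1$ and $Z_2$ are replaced by two forests of $B$, of sizes $|E(Z_1)|$ and $|E(Z_2)|$, each having at most four vertices of odd degree. Every other member is replaced by one of the same kind, size and hub, with the same degree at the vertex of $U_0$ and no more vertices of odd degree.
\end{lemma}

\begin{proof}
First suppose that each of $Z_1,Z_2$ has a vertex in $W$ that is not on the other. As $|U_0|=1$, each $Z_i$ then has a pure edge $e_i$ with an end not on the other cycle. The graphs $Z_1-e_1+e_2$ and $Z_2-e_2+e_1$ are forests. They have the same vertices of odd degree, at most four in number, so (F2) is preserved.

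Otherwise we may assume that $V(Z_1)\cap W\subseteq V(Z_2)$. Choose $\alpha\in V(Z_1)\cap W$ and $\beta\in W\setminus V(Z_2)$. Make the forests into cones, add the unused digons to the packing, and apply Lemma \ref{Switch} with leave $Z_1\cup Z_2$. Then delete the vertices $\infty_{B'}$ for all hubs $B'$. The old forests still satisfy (F1) and (F2), and none has gained vertices of odd degree, because the degree of each cone at its hub vertex is unchanged.

Two of the four edges of $Z_1\cup Z_2$ at $\alpha$ have moved to $\beta$. If they belong to the same cycle, we are in the first situation. If not, each of $Z_1,Z_2$ has become an $\alpha$--$\beta$ path, and these paths are the required forests.
\end{proof}

\section{Small holes}\label{Small}

Here we use Lemmas \ref{Complete} and \ref{Open} to attach all but one of the hole vertices to a decomposition of a complete graph.

\begin{lemma}\label{SmallHole}
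If $m\geq16$, $(u,v)$ is $m$-admissible and $5\leq u<m\leq w$, then $K_v-K_u$ has an $m$-cycle decomposition.
\end{lemma}

\begin{proof}
Let $U_0=\{y_0\}$, so that $G(U_0)=K_{w+1}$. If $u-1\leq m/2$, make $U\setminus U_0$ a single hub. Otherwise split it into two hubs whose sizes are even and differ by at most $2$. In both cases each hub $B$ has even size with $4\leq|B|\leq m/2$. Let $h$ be the number of hubs. Then $\tau\geq hn$, by (N4) if $h=1$ and by \eqref{count} if $h=2$.

For a hub $B$, put $p=m-2|B|$ and reserve the following list of cycle lengths, whose sum is $np$.
\begin{itemize}
\item If $p=0$, the list is empty. If $p=1$, it has the single entry $n$.
\item If $2\leq p\leq4$, its entries are $2p$, except for one entry $3p$ when $n$ is odd.
\item If $p\geq5$, it has $n$ entries. These equal $p$, except for one entry $p-2$ and one entry $p+2$ when $n$ is odd.
\end{itemize}
By \eqref{count} and Theorem \ref{BHP}, $K_{w+1}$ decomposes into $\tau-hn$ cycles of length $m$ together with cycles of the reserved lengths. Since $u<m$, at most one hub has $p=1$, and we label the vertices so that its $n$-cycle avoids $y_0$. This decomposition is a frame with no forests. We convert the reserved cycles of each hub into $n$ forests of size $p$.

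If $1\leq p\leq 4$, cut each reserved cycle into paths of length $p$, none of which has $y_0$ as an end. This is possible for $p\geq 2$ because the $p$ possible sets of cutting points on a cycle are disjoint.

If $p\geq5$ and $n$ is even, apply Lemma \ref{Open} to the reserved cycles in pairs. If $p\geq5$ and $n$ is odd, do the same for all but the $(p+2)$-cycle $Z$. One resulting forest $F$ has size $p-2$. The pure edges of $Z$ include a path of length $p$, so by the augmentation property of forests two of them can be added to $F$ without creating a cycle. Transfer these edges from $Z$ to $F$. Both graphs are now forests of size $p$, with at most eight vertices of odd degree.

These operations preserve (F1) and (F2). As $|B|\geq4$ and $p+|B|\leq m\leq w$, Lemma \ref{Complete} applies and gives cycles of length $p+2|B|=m$.
\end{proof}

\section{Long cycles: the main construction}\label{LongA}

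In this section and the next, $m\geq16$, $(u,v)$ is $m$-admissible and $w<m$. Define
\[
f=m-w,\qquad c=\lfloor m/2\rfloor,\qquad \eps=m-2c,\qquad b=c-f,\qquad \ell=\tau-\tfrac{v-1}2,
\]
and write $\tau=gn+r$ with $0\leq r<n$. In any decomposition, each vertex of $W$ is avoided by exactly $\ell$ cycles, and an $m$-cycle avoids at most $b=w-\lceil m/2\rceil$ vertices of $W$.

By (N4) we have $\ell\geq0$ and $g\geq1$. Also $m\frac{v-1}2\leq\tau m=n(v-1+u)<w(v-1)$, so $m<2w$. Hence $0\leq b<n$ and $n\geq5$. Note that $w-f=2b+\eps$. From \eqref{count} we obtain
\begin{equation}\label{ids}
un=\tau f+\ell w\qquad\text{and}\qquad n(w-1)-\eps\tau=2(\tau b-\ell w).
\end{equation}

Our aim in this section is Lemma \ref{First}. Its proof works in a multigraph obtained by identifying the vertices of $W$ in pairs. Doubling vertices is a familiar device in cycle decomposition; see H\"aggkvist \cite{Ha} and \v{S}ajna \cite{Sa}.

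Let $B\subseteq U_1\subseteq U$, where $B$ may be empty. Let $\Omega$ be the multigraph on $\Z_n\cup(U_1\setminus B)\cup\{\infty\}$ in which each $X\in\Z_n$ has one loop, four edges to each other vertex of $\Z_n$, two edges to each vertex of $U_1\setminus B$, and $2|B|$ edges to $\infty$. It has no other edges. A \emph{precycle} is a connected subgraph of $\Omega$ with degree $0$ or $4$ at each vertex of $\Z_n$, degree $0$ or $2$ at each vertex of $U_1\setminus B$, and degree $0$ or $2|B|$ at $\infty$.

\begin{lemma}\label{Lift}
If $\Omega$ decomposes into precycles of size $m$ and $z$ $2$-factors of $\Omega[\Z_n]$, then $G(U_1)$ decomposes into $m$-cycles and $z$ $1$-factors of $K_W$.
\end{lemma}

\begin{proof}
We split the vertices $X\in\Z_n$ in two, one after another. Pair the edge-ends at $X$ in two ways. In the first, pair the two ends of the loop, and pair up the edges going to each other vertex; their number is even. In the second, pair the two ends at $X$ of each $2$-factor. Also cut an Euler tour of each precycle through $X$ into two closed trails at $X$, and pair the two ends of each trail.

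The union of two pairings is bipartite, so the edge-ends can be shared between two new vertices in such a way that every pair is separated. This halves all multiplicities at $X$ and turns the loop into an edge between the new vertices. Each $2$-factor gets degree $1$ at both new vertices. Each precycle through $X$ gets degree $2$ at both and stays connected, because its two trails now join them.

When all of $\Z_n$ has been split it has become a copy of $K_W$, joined once to each vertex of $U_1\setminus B$ and $|B|$ times to $\infty$. If $B\neq\emptyset$, finish with Lemma \ref{Detach}.
\end{proof}

A \emph{stub} at $X\in\Z_n$ is an edge at $X$ whose other end has not yet been chosen. We shall divide stubs into \emph{in-stubs} and \emph{out-stubs}.

\begin{lemma}\label{Stubs}
Suppose each of a collection of graphs has equally many in-stubs and out-stubs, at most $\theta$ of each, and that in total each $X\in\Z_n$ has exactly $\theta$ of each. Then the stubs can be attached to $\theta$ new vertices so that each new vertex is joined twice to every $X$ and has degree $0$ or $2$ in every graph.
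\end{lemma}

\begin{proof}
Let flow pass from a source to a copy of $\Z_n$, along the out-stubs to the graphs, through a single arc for each graph, along the in-stubs to a second copy of $\Z_n$, and to a sink. Send $1/\theta$ along every stub, and round. This selects one in-stub and one out-stub at each $X$. From each graph it selects either no stubs or one of each kind, and the latter occurs if the graph has $\theta$ of each. Attach the selected stubs to a new vertex and use induction on $\theta$.
\end{proof}

\begin{lemma}\label{First}
If $2\ell<gb$, or if $2\ell=gb$ and $b$ is even, then $K_v-K_u$ has an $m$-cycle decomposition.
\end{lemma}

\begin{proof}
We first choose non-negative integers $h,h',\ell_0$ such that
\[
2\ell=hb+h'(b-1)+2\ell_0,\qquad 2\ell_0\leq b,\qquad h+h'\leq g-1,\qquad hb\text{ is even}.
\]
If $b=0$, take all three to be $0$. If $b>0$ is even, take $h=\min(\lfloor2\ell/b\rfloor,g-1)$ and $h'=0$. If $b$ is odd, let $h$ be the largest even integer with $hb\leq2\ell$. Then take $h'=0$ if $2\ell-hb<b$ and $h'=1$ otherwise. Now put
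\begin{gather*}
R=\tau-(h+h'+1)n,\qquad s=n-\ell_0,\qquad c_0=f+2\ell_0,\qquad p=m-2c_0=2s-c_0,\\
\varphi=Rf/n,\qquad q=2R-\varphi=R(w-f)/n,\qquad z=h\eps+h'(\eps+2).
\end{gather*}
These are all non-negative, and $s>n/2$. Equations \eqref{ids} give
\begin{equation}\label{split}
u=\varphi+c_0+hc+h'(c-1)\qquad\text{and}\qquad w-1=p+q+z.
\end{equation}
In particular $\varphi$ and $q$ are integers. Let $U_1\subseteq U$ have size $\varphi+c_0$.

We claim that $G(U_1)$ decomposes into $m$-cycles and $z$ $1$-factors of $K_W$. For $\delta\in\Z_n$, the \emph{orbit} $O_\delta$ is the $2$-regular multigraph with an edge from $X$ to $X+\delta$ for each $X\in\Z_n$. The multigraph $\Omega[\Z_n]$ is the union of $w-1$ orbits, namely $O_0$ and two copies of each of $O_1,\ldots,O_{n-1}$. To apply Lemma \ref{Lift}, we set aside $z$ orbits and construct $n+R$ precycles. Of these, $n$ are translates of a \emph{base graph} on $s$ vertices of $\Z_n$, and $R$ contain all of $\Z_n$.

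We use Walecki's zigzag: if $n>\delta_1>\cdots>\delta_j>0$, then the translates of the path $[0,\delta_1,\delta_1-\delta_2,\delta_1-\delta_2+\delta_3,\ldots]$ decompose $O_{\delta_1}\cup\cdots\cup O_{\delta_j}$.

\medskip\noindent{\bf Case 1.} Suppose that $f<n$. Let $\theta=\max(f,\varphi)$ and $k=\varphi+c_0-\theta=\min(c_0,2\ell_0+\varphi)$, and take $|B|=k$. Order the nonzero elements of $\Z_n$ as
\[
1,2,\ldots,\lfloor\tfrac{n-1}2\rfloor,\ -1,-2,\ldots,-\lfloor\tfrac{n-1}2\rfloor,
\]
followed by $n/2$ if $n$ is even. Put
\[
(j,j')=\begin{cases}(s-1,\ \min(p-s+1,s-1))&\text{if }p\geq s,\\ (p-1,1)&\text{if }2\leq p<s,\\ (p,0)&\text{if }p\leq1.\end{cases}
\]
Take the zigzag for the last $j$ elements of the ordering, and double the edges belonging to the last $j'$ elements. If $p=2s-1$, add a loop at one end. As $p\leq 2s-1$, this gives exactly $p$ edges. Add isolated vertices to make $s$ vertices in all. Then add stubs to make every degree $4$; there are $4s-2p=2c_0$ stubs.

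If $p\geq s$, this graph is connected. Otherwise each of its components has a stub, and the number of components is at most
\[
s-p+1=c_0-s+1=f-n+1+3\ell_0\leq\min(c_0,3\ell_0)\leq2k.
\]
So we can attach $2k$ stubs to $\infty$ to obtain a connected graph. Divide the other $2(\theta-\varphi)$ stubs equally into in-stubs and out-stubs. This is the base graph. Its translates use $p$ orbits.

Call $O_\delta$ \emph{good} if $\delta\notin\{0,n/2\}$. We check that at least $R$ good orbits remain, and we may assume $R>0$. Note that $q-R=R(n-f)/n>0$. If $n$ is odd or $p\geq2$, then at least $w-2-p=q+z-1\geq R$ good orbits remain. Otherwise all $2n-4$ good orbits remain. In this case $R\geq2n-3$ would give $q-R\geq2$. Since $q\leq2n-1$, it would follow that $R=2n-3$ and $(2n-3)(n-f)=2n$, which is impossible for $n\geq5$.

As $O_\delta$ and $O_{-\delta}$ are the same undirected graph, the remaining good orbits form at most four runs $O_1,\ldots,O_L$ with $L<n/2$. Take initial parts of these runs containing $R$ orbits in total. Each part decomposes into Hamilton cycles: apply Theorem \ref{BFM} to consecutive pairs of orbits, leaving $O_1$ by itself if their number is odd. This gives $R$ Hamilton cycles on $\Z_n$.

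Set aside $z$ further orbits. By \eqref{split}, $q-R\leq R$ orbits remain. Regard their directed edges as a bipartite multigraph between tails and heads, and use Lemma \ref{Equit} to split it into $R$ matchings of size $n-f$. Add one matching to each Hamilton cycle, together with an out-stub at each of the $f$ vertices that is not a tail of the matching and an in-stub at each of the $f$ vertices that is not a head.

Each $X$ receives $R-(q-R)=\varphi$ stubs of each kind from these $R$ graphs, and $\theta-\varphi$ from the translates of the base graph. Lemma \ref{Stubs} attaches all the stubs to the $\theta$ vertices of $U_1\setminus B$. The resulting precycles have size $p+2c_0=m$ or $n+(n-f)+2f=m$.

\medskip\noindent{\bf Case 2.} Suppose that $f\geq n$, and take $B=\emptyset$. In this case we also use \emph{marked} edges $\{X,X+1\}$. These belong to no orbit, and will be subdivided by vertices of $U_1$. Let $t'=\max(0,\ell_0+1-R)$ if $R>0$, let $t'=0$ if $R=0$, and put $t=s-1+t'$. Then $t'\leq\ell_0$ and $t<n$, and $R+t\geq n$ if $R>0$. Also $p\leq s-3\ell_0$.

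For the base graph, take the marked path $[0,1,\ldots,s-1]$ and a second marked copy of each of its last $t'$ edges. If $p>0$, add a loop at $0$ and the zigzag for $p-1,\ldots,1$. These lie on $\{0,\ldots,p-1\}$, which is disjoint from the doubled edges, so all degrees are at most $4$. Add stubs to make every degree $4$. There are $2(c_0-t)$ stubs, which we divide equally into the two kinds. Note that $c_0-t\geq f-n$.

The translates of the base graph use $p$ orbits. Set aside $z$ more, and split the remaining $q\leq R$ orbits into $R$ matchings of size $w-f$ as in Case 1. To each matching add the marked cycle $(0,1,\ldots,n-1)$ and, as in Case 1, $f-n$ stubs of each kind.

Each pair $\{X,X+1\}$ now carries $R+t$ marked edges, and each graph has at most $R+t$ marked edges. By K\"onig's theorem the marked edges can be coloured with $R+t$ vertices of $U_1$ so that each pair has every colour once and no graph repeats a colour. Subdivide each marked edge by its colour.

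There remain $\theta=(\varphi-R)+(c_0-t)$ vertices of $U_1$. Each $X$ has $(R-q)+(c_0-t)=\theta$ stubs of each kind, and each graph has at most $c_0-t\leq\theta$ of each kind. Lemma \ref{Stubs} therefore applies. The resulting precycles have size $p+2c_0=m$ or $2n+(w-f)+2(f-n)=m$.

\medskip
In both cases Lemma \ref{Lift} proves the claim. It remains to use the $z$ $1$-factors and the other $hc+h'(c-1)$ vertices of $U$. We extend the $m$-cycles already found to a frame, as follows.

If $\eps=0$ and $h>0$, then $hc=h(f+b)$ is even. Decompose the edges between $W$ and $hc$ of the vertices into $m$-cycles by Theorem \ref{Sott}.

If $\eps=1$ and $b$ is even, then $c$ is odd. Form $h$ hubs of size $c$, and give each the $n$ edges of one $1$-factor as its forests.

If $\eps=1$ and $b$ is odd, then $c$ and $h$ are even. Do the following $h/2$ times, using $2c$ vertices and two $1$-factors $H,H'$ each time. Form two hubs of size $c-1$, and let $y,y'$ be the other two vertices. For a perfect matching $M$ on $W$, the edges at $y$ and $y'$ form two links for each edge of $M$.
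\begin{itemize}
\item For even $n$, take any $M$. Give the first hub $H$ and the links on half of $M$, and give the second hub $H'$ and the other links.
\item For odd $n$, choose edges $xx''\in H$ and $x''x'\in H'$ and exchange them between $H$ and $H'$. Take $M$ containing $xx'$. Give each hub one of the two altered graphs, one link on $xx'$, and both links on half of the other edges of $M$.
\end{itemize}
Either way, each hub has $n$ pure edges and $n$ links, whose union has odd degree at every vertex of $W$. A pure edge has the same ends as at most two links, and a link has the same ends as at most one pure edge. By Hall's theorem we can form $n$ forests, each made of a pure edge and a link.

Finally, if $h'=1$, form a hub of size $c-1$, which is congruent to $\eps$ modulo $2$. Split the last $\eps+2$ $1$-factors into $n$ matchings of size $\eps+2$ by Lemma \ref{Equit}, and give these to the hub.

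Each forest has at most six vertices of odd degree, and each hub has size at least $7$. For each forest, the number of pure edges plus the number of links plus the size of the hub is $w-b$, or $w-b+1$ for the last hub, in which case $b\geq1$. So Lemma \ref{Complete} applies, and all the resulting cycles have length $m$.
\end{proof}

\section{Long cycles with few pure edges}\label{LongB}

We keep the notation of Section \ref{LongA}. The cases not covered by Lemma \ref{First} have $m$ odd and $u$ so large that most cycles contain few pure edges. We construct fewer than $2n$ cycles directly, and distribute the edges they leave unused among the forests of three hubs.

\begin{lemma}\label{Second}
If $m$ is odd, $r>0$, $b>0$ and $2\ell\geq gb$, then $K_v-K_u$ has an $m$-cycle decomposition.
\end{lemma}

\begin{proof}
Let $t=w-1-g$. By (N3) and \eqref{ids},
\[
0\leq nt-r=2(\tau b-\ell w)\leq2rb.
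\]
So $nt-r$ is even, $nt\leq r(2b+1)=r(w-f)$, and $1\leq t\leq2b$.

Let $d=\gcd(n,m)$, which is odd and divides $f$. By \eqref{count}, $n$ divides $rm$, so $n/d$ divides $r$. Hence $d\geq3$ and $r\leq n-n/d$. Write $f=df_1$ and $w-f=df_2$, where $f_1$ and $f_2$ are odd. Then
\[
g=w-1-t\geq w-1-(w-f)(1-1/d)=df_1+f_2-1.
\]
If $g\leq6$, then $(d,f_1,f_2)$ is $(3,1,1)$, $(3,1,3)$ or $(5,1,1)$, and $m=d(2f_1+f_2)\leq15$. Thus $g\geq7$. Since $m$ is odd and composite, $m\geq21$ and $c\geq10$. As $f\geq3$ and $b\geq1$, we also have $n<c\leq w-2$, and so $n\geq6$.

Choose $t'\in\{1,2\}$ with $t'\equiv t\pmod2$, and put
\[
2\rho=r+(2-t')n,\qquad g'=g-2+t',\qquad S=t-t'=w-3-g'.
\]
Then $\rho$ is an integer with $0<\rho<n$, and $\tau=g'n+2\rho$. Also $S\geq 0$ is even, and $g'\geq g-1$ is odd, so $g'\geq7$ and $S\leq w-10$. By \eqref{count}, $2\rho m=n(2u+w-1-g'm)$, and the last factor is even. Therefore $J=\rho m/n+1$ is an integer.

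Let $A=c+2$ if $2\rho\leq n$ and $A=2c+1$ otherwise, and put $E=A-J$. As $m>2n$, we have $4\leq J\leq c+1$ in the first case and $c+3\leq J\leq 2c$ in the second. So $0\leq E\leq c-2$. Write $E=e_1+e_2$ with $0\leq e_i\leq(c-1)/2$.

Choose odd positive integers $p_3,\ldots,p_{g'-1}$, as nearly equal as possible, with $\sum(p_i-1)=S$. There are at least four of them, so $p_i\leq(S+10)/4\leq w/4$. Also $p_i\leq S+1\leq2b$. We use hubs $B_0,\ldots,B_{g'-1}$ with
\[
|B_0|=c-2,\qquad |B_i|=c-e_i\ \ (i=1,2),\qquad |B_i|=\tfrac12(m-p_i)\ \ (i\geq3).
\]
The sum of $A$ and these sizes is $g'c-2-S/2+J$, which equals $u$ by \eqref{count}. So $|U_0|=A$.

\medskip\noindent\emph{The pure edges.} Call a subgraph of $K_W$ a \emph{unit} if it is a $1$-factor or an $n$-cycle. We decompose $K_W$ into units $H_0,\ldots,H_{g'-1}$, a Hamilton cycle $\Lambda$, and $S/2$ further Hamilton cycles. For $i=1,2$ we require $H_i$ to be a $1$-factor exactly when $c$ is odd. For $i\geq3$ we require it to be a $1$-factor exactly when $|B_i|$ is odd. The type of $H_0$ is chosen to make the number of $1$-factors odd. Such a decomposition exists by Theorem \ref{BHP}, since $g'+2+S=w-1$ and a Hamilton cycle splits into two $1$-factors. Label $W$ by $\Z_w$ so that $\Lambda=(0,1,\ldots,w-1)$.

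\medskip\noindent\emph{The cycles of the frame.} Let $\Sigma=\{\lfloor in/\rho\rfloor:0\leq i<2\rho\}\subseteq\Z_w$. This set has $2\rho$ elements and is invariant under adding $n$. Any $L$ consecutive elements of $\Z_w$ include a number of elements of $\Sigma$ that differs from $L\rho/n$ by less than $1$.

For each $x\in\Sigma$ we form an $m$-cycle visiting $x,x+1,\ldots,x+c$ in order. It consists of the pure edge $\{x,x+1\}$, a link from $x+j$ to $x+j+1$ in each \emph{position} $j=1,\ldots,c-1$, and a link from $x+c$ to $x$ in position $c$. We must choose the middle vertices of the links.

Reduce modulo $n$, identifying the cycles for $x$ and $x+n$. The links in a given position then give $\rho$ edges on $\Z_n$. For a position $j<c$ these form a proper subgraph of an $n$-cycle, and they form a matching if $2\rho\leq n$. For position $c$ they form a loopless multigraph of maximum degree at most $2$. So we can properly colour the edges for each position, using disjoint sets of colours for different positions and at most $A$ colours in all. Take the colours to be vertices of $U_0$, and use the colour of each edge as the middle vertex of both corresponding links. This gives $2\rho$ edge-disjoint $m$-cycles.

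For each $y\in U_0$ and $x\in W$, the edges $yx$ and $y(x+n)$ are either both used or both unused. In the latter case we call the link that they form a \emph{cell} at $X$, where $X$ is $x$ modulo $n$. The number of links of our cycles that end at $x$ is
\[
D(X)=|\Sigma\cap\{x-c,\ldots,x\}|+|\Sigma\cap\{x-c,\ldots,x-2\}|.
\]
This differs by less than $2$ from $2c\rho/n=J-1-\rho/n$. Hence $\mu(X)=J-D(X)$ lies in $\{0,1,2,3\}$, and $\sum_X\mu(X)=nJ-2c\rho=n+\rho$. There are $A-D(X)=e_1+e_2+\mu(X)$ cells at $X$. Give $e_1$ of them to $B_1$, $e_2$ to $B_2$ and $\mu(X)$ to $B_0$.

\medskip\noindent\emph{The forests of $B_i$ for $i\geq3$.} Take $H_i$ and $(p_i-1)/2$ of the further Hamilton cycles. Their union has $np_i$ edges and maximum degree at most $p_i+1<n$, and all its degrees have the parity of $|B_i|$. By Lemma \ref{Equit} it splits into $n$ matchings of size $p_i$. We have $p_i\leq|B_i|$ because $3p_i\leq m$, and $p_i+|B_i|\leq w$ because $p_i\leq2b$.

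\medskip\noindent\emph{The forests of $B_i$ for $i=1,2$.} Regard each cell of $B_i$ as an edge of a bipartite graph, joining its middle vertex in $U_0$ to its location in $\Z_n$. Add a new vertex on the side of $U_0$, with one edge for each edge of $H_i$. This edge goes to $X$ if the edge of $H_i$ is $\{x,x+n\}$, and to a new leaf otherwise. The maximum degree is $n$, since $e_i+1\leq n$.

By Lemma \ref{Equit} there is a decomposition into $n$ matchings of size $e_i+1$. Each consists of $e_i$ vertex-disjoint cells and one edge of $H_i$ that does not have the same ends as any of them, so it gives a forest. Condition (F2) holds by the choice of $H_i$. Moreover $e_i+1\leq|B_i|$ and $e_i+1+|B_i|=c+1\leq w$.

\medskip\noindent\emph{The forests of $B_0$.} Applying Lemma \ref{Equit} in the same way to the cells alone, split the $n+\rho$ cells of $B_0$ into $\rho$ vertex-disjoint pairs and $n-\rho$ single cells. The unused edges of $\Lambda$ form $n-\rho$ pairs $\{x,x+1\},\{x+n,x+n+1\}$. Add one such pair to each single cell. This gives $n$ forests, and we wish to add one edge of $H_0$ to each.

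Say that an edge of $H_0$ \emph{clashes} with a forest if its ends lie in the same component. That component must be a cell, or must meet $W$ in a set $\{x,x+1,x+n,x+n+1\}$. Each such set arises from at most one forest. Suppose that each of $a\geq1$ forests clashes with each of $a'\geq1$ edges.
\begin{itemize}
\item If one of the edges is not of the form $\{x,x+n\}$, then $a=1$ and $a'\leq4$.
\item Otherwise $a'\leq2$. If $a'=1$, then $a\leq\mu(X)+2\leq5$. If $a'=2$, then all but at most one of the forests have cells on both edges, so $a\leq4$.
\end{itemize}
Thus $a+a'\leq6\leq n$, and by Hall's theorem the edges of $H_0$ can be added to distinct forests without clashes.

Each forest now has one pure edge and two links, or three pure edges and one link. So it has size $5$ and at most $8\leq2|B_0|$ vertices of odd degree, and $4+|B_0|=c+2\leq w$. Every vertex of $W$ has degree $w-1+A\equiv\sum_i|B_i|\pmod2$ in $G(U_0)$. As (F2) holds for all the other hubs, it therefore holds for $B_0$.

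\medskip
We have constructed a frame satisfying the hypotheses of Lemma \ref{Complete}, and $|E(F)|+2|B|=m$ for each forest $F$ with hub $B$. The result follows.
\end{proof}

\section{Proof of the main results}\label{Final}

\begin{proof}[Proof of Theorem \ref{Main}]
Necessity is Lemma \ref{Nec}. Let $(u,v)$ be $m$-admissible. By Theorem \ref{Known}(i) we may assume $m\geq16$.

Suppose that $w\geq m$. If $u=1$, apply Theorem \ref{BHP}. If $u=3$, use Theorem \ref{BHP} to decompose $K_v$ into $m$-cycles and one triangle, and delete the triangle. If $5\leq u<m$, apply Lemma \ref{SmallHole}. If $u\geq m$, then, as $u$ is odd and $w$ is even, part (ii) or (iii) of Theorem \ref{Known} applies.

Now suppose that $w<m$, and use the notation of Section \ref{LongA}. If $m$ is even, then \eqref{ids} and $\tau<(g+1)n$ give $4\ell\leq2gb+2b-(w-1)$. Since $2b=w-f\leq w-2$, we have $2\ell<gb$, and Lemma \ref{First} applies.

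Let $m$ be odd. If $r>0$ and $b>0$, then one of Lemmas \ref{First} and \ref{Second} applies. Otherwise $\tau b=gnb$, so (N3) and \eqref{ids} give $2\ell\leq gb$, with equality only if $\tau=n(w-1)$. In the case of equality $g=w-1$ is odd, and hence $b$ is even. So Lemma \ref{First} applies again.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Embed}]
Given a system of order $u$, we know that $u$ is odd and that $m$ divides $\binom u2$. The stated conditions are then equivalent to (N1)--(N4). An embedding is the same as an $m$-cycle decomposition of $K_v-K_u$, so the result follows from Theorem \ref{Main}.
\end{proof}

\end{document}
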